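# Randomly measured quantum particle in a disordered Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle confined to a Landau level, whose position is measured at random places and times and which also feels a static random potential. Without the potential it is known to diffuse, at a rate proportional to the measurement strength. We show that the potential of unscreened Coulomb impurities, taken to be Gaussian, destroys this law however weak it is. The mean square displacement grows as $t\sqrt{\ln t}$, with a coefficient which we find exactly and which does not depend on the measurements. In a typical sample the position becomes Gaussian. To obtain these results we prove that the self-consistent Born approximation is asymptotically exact for this problem, at any strength of the disorder.

---

Repeated measurements can change the long-time behavior of a quantum system qualitatively [1,2], and this is visible already for one particle. Gurarie [3] considered a particle whose position is weakly measured throughout space and time, and derived a closed equation for its density matrix averaged over the outcomes. For a free particle it gives the $t^3$ growth of the mean square displacement also found in white-noise potentials [4,5]. In the lowest Landau level it gives ordinary diffusion. Static disorder was included only numerically, on a one-dimensional lattice. There the motion is again diffusive, in line with a theorem for lattice particles subject to thermal noise [6].

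Here we treat the magnetic field, the disorder and the measurements together. For a Gaussian potential whose variance grows by $a^2$ with each $e$-fold of length, as that of remote donors does, we prove that the mean square displacement is

$$\Delta(t)=\big(2\sqrt2\,a+o(1)\big)\,t\sqrt{\ln t}\qquad(t\to\infty)\tag{1}$$

for every nonzero measurement strength.

The classical counterpart is a Brownian particle advected by the curl of a Gaussian free field. Its logarithmic superdiffusion was predicted in Refs. [7,8] and established with increasing precision in Refs. [9–11]. Armstrong, Bou-Rabee and Kuusi [12] obtained the coefficient, which agrees with (1), and an almost sure invariance principle. An analogy between advection and electrons in long-range disorder was drawn in Ref. [13].

To our knowledge the quantum problem has not been solved before. Its coordinates do not commute, the particle has no trajectory, the generator is nonlocal, and the damping saturates at short wavelengths, so the classical theorems do not apply. We instead treat the generator as a random matrix. Our tools, Gaussian integration by parts, the Poincaré inequality and the Ward identity, are standard in that subject [14] and were recently applied to the Anderson model [15].

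We set $\hbar$ and the magnetic length to 1. In the lowest Landau level $e^{ik\cdot r}$ projects to $e^{-k^2/4}T_k$, where $T_k=e^{ik\cdot X}$ and the guiding center obeys $[X_1,X_2]=i$. These operators satisfy [16]

$$i[T_k,T_Q]=\gamma(k,Q)\,T_{k+Q},\qquad \gamma(k,Q)=2\sin\frac{k\wedge Q}{2}.\tag{2}$$

After projection and normalization, the equation of Ref. [3] reads

$$\dot\rho=-i[V,\rho]+\lambda\int\frac{d^2k}{(2\pi)^2}\,\hat W(k)\,e^{-k^2/2}\big(T_k\rho T_k^\dagger-\rho\big).\tag{3}$$

Here $\lambda>0$ is the measurement strength and $\hat W$ is the Fourier transform of the spatial correlation function of the measurements. It can be any nonzero, nonnegative radial function of at most polynomial growth. The potential is

$$V=\frac1L\sum_{k\neq0}\sqrt{S(k)}\,g_kT_k,\qquad k\in\frac{2\pi}{L}\mathbb Z^2,\tag{4}$$

where the $g_k$ are standard complex Gaussians, independent apart from $g_{-k}=g_k^*$. The period $L$ is sent to infinity before $t$.

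We assume that $k^2S(k)$ is radial, Lipschitz, bounded by $Ce^{-ck^2}$, and equal to $2\pi a^2>0$ at $k=0$. Donors of density $n$ at a distance $d$ from the plane give $S=n(2\pi e^2/\epsilon k)^2e^{-2kd-k^2/2}$. A higher Landau level only multiplies $S$ and $\hat W$ by the square of a Laguerre polynomial, so it is covered as well.

Regard the $T_Q$ as an orthonormal basis $e_Q$. The Heisenberg evolution is generated by $\mathcal L=-\Lambda+\mathcal A$, where

$$\mathcal Ae_Q=\frac1L\sum_k\sqrt{S(k)}\,g_k\gamma(k,Q)\,e_{Q+k},\qquad \Lambda(Q)=\lambda\int\frac{d^2k}{(2\pi)^2}\hat W(k)e^{-k^2/2}(1-\cos k\wedge Q).\tag{5}$$

The operator $\mathcal A$ is anti-Hermitian. The damping $\Lambda(Q)$ is comparable to $\min(Q^2,1)$ and equals $D_0Q^2+O(Q^4)$ at small $Q$.

Let $\mathbb E$ denote the disorder average. Translation invariance makes $\mathbb E\,e^{t\mathcal L}$ diagonal, and the symmetry $g\to-g$ makes it real. Its entries $f(K,t)$ give $\mathbb E\langle T_K\rangle_t=f(K,t)\langle T_K\rangle_0$ for any initial state.

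The function $f$ has a limit as $L\to\infty$. To see this, expand in $\mathcal A$ and use Wick's theorem. For $|\mathrm{Im}\,K|\le1$ each vertex is at most $Ce^{|k|}[\,|k|(1+|Q|)\,]^{1/4}$. Since $x^n\le n!\,e^x$, the term with $2n$ vertices is at most $Ce^{Ct}(Ct^2)^n/\sqrt{n!}$, uniformly in $L$ and in bounded $K$. Each term converges as a Riemann sum. The limit is therefore isotropic and analytic in $K$, and

$$\Delta(t)\equiv\mathbb E\langle r^2\rangle_t-\langle r^2\rangle_0=\lim_{K\to0}\frac{4\,[1-f(K,t)]}{K^2}.\tag{6}$$

For $V=0$ and $\hat W=1$ this gives $\Delta=4D_0t=\lambda t/\pi$, the result of Ref. [3].

With disorder present, we define a diffusion coefficient $D(K)$, which also depends on $s$, by

$$G(K)=\int_0^\infty dt\,e^{-st}f(K,t)=\frac1{s+K^2D(K)}.\tag{7}$$

Put $\tau=\frac12\ln(1/s)$. We will show that for small $s$, large $L$ and $0<|K|\le\sqrt s$,

$$D(K)=a\sqrt\tau+O\big(\tau^{1/4}\ln^C\tau\big).\tag{8}$$

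The plan is to bound the fluctuations of the self-energy, solve the Dyson equation roughly, and use the rough solution to show that the vertex corrections are negligible.

From now on $L$ is large at fixed $s$, and $\int_k$ stands for $L^{-2}\sum_k$. Constants may depend on $\lambda$, $\hat W$ and $S$, but not on $s$, $L$ or $K$. We write $\lesssim$ and $\asymp$ for bounds up to such constants, and $\prec$ if a fixed power of $\ln\tau$ is also allowed. Define

$$\omega=s+\Lambda,\quad \beta=\frac\Lambda\omega,\quad p(Q)=\min\big(1,\max(|Q|,\sqrt s)\big),\quad M=\tau^3,\quad w=8\ln\tau,$$

and $h(Q)=-\ln p(Q)$. Then $\omega\asymp p^2$ and $0\le h\le\tau$. The rescaled matrix $A=\omega^{-1/2}\mathcal A\,\omega^{-1/2}=\sum_kg_kA_k$ has

$$A_ke_Q=\frac{x_k(Q)}{L}\,e_{Q+k},\qquad x_k(Q)=\frac{\sqrt{S(k)}\,\gamma(k,Q)}{\sqrt{\omega(Q)\,\omega(Q+k)}},\qquad A_k^\dagger=-A_{-k}.$$

Its resolvent $R=(1-A)^{-1}$ obeys the Ward identity

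$$R^\dagger R=RR^\dagger=\tfrac12(R+R^\dagger),\qquad \|R\|\le1,\tag{9}$$

and $R^\dagger$ has the same law as $R$. The average $m=\mathbb ER=\omega G$ is diagonal, and (9) gives

$$\mathbb E\|Re_K\|^2=m(K),\qquad \mathbb E\|(R-m)e_K\|^2=m(K)\,[1-m(K)].$$

With $\partial_k=\partial/\partial g_k$ we have $\partial_kR=RA_kR$. Integration by parts reads $\mathbb E\,g_kF=\mathbb E\,\partial_{-k}F$, and the Poincaré inequality reads $\mathrm{Var}\,F\le\sum_k\mathbb E|\partial_kF|^2$.

Let $Q'=Q+k$. Since $|\gamma|\le2$ and $|\gamma|\le|k\wedge Q|=|k\wedge Q'|=|Q\wedge Q'|$,

$$x_k(Q)^2\lesssim(1+k^2)S(k)\,\beta(Q)\beta(Q'),\qquad x_k(Q)^2\lesssim k^2S(k)\,\frac{M^2\beta(Q)}{p(Q')^2},\tag{10}$$

where the second bound requires $|Q|\le M$.

We group the modes into shells $e^{-j-1}<|k|\le e^{-j}$, with $j=0$ containing all $|k|>1/e$. On shell $j$ the first bound gives $x_k(Q)^2\lesssim e^{2j}\beta(Q)\beta(Q')$. Define

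$$\Gamma_j[N]=\sum_{k\in j}A_k^\dagger NA_k,\qquad \Gamma=\sum_j\Gamma_j.$$

The matrix $\Gamma_j[1]$ is diagonal, and for $|Q|\le M$ Eq. (10) gives

$$\Gamma_j[1](Q)\lesssim\beta(Q)\min\Big(1,\frac{M^2e^{-2j}}{p(Q)^2}\Big),\qquad \Gamma[1](Q)\lesssim\tau\beta(Q).\tag{11}$$

We will repeatedly use the Cauchy–Schwarz inequality, for a projector $N$, in the form

$$\Big\|N\sum_{k\in j}A_k^\dagger\psi_k\Big\|^2\le\|N\Gamma_j[1]N\|\sum_{k\in j}\|\psi_k\|^2.\tag{12}$$

Let us first make the matrix finite by keeping only the states $|Q|\le M$. Denote the truncated quantities by primes, and put $u=Re_K$ and $u'=R'e_K$ with $|K|\le1$. Let $\chi(Q)$ fall linearly from 1 at $|Q|=M/2$ to 0 at $|Q|=M$. Then $z=\chi u'-u$ satisfies $(1-A)z=[\chi,A]u'$, so that

$$m'(K)-m(K)=\mathbb E\langle R^\dagger e_K,[\chi,A]u'\rangle,\qquad \mathbb E\|z\|^2=\mathrm{Re}\,\mathbb E\langle z,[\chi,A]u'\rangle.$$

We integrate by parts in both expressions. The entries of $[\chi,A_k]$ are at most $2|k|/M$ times those of $A_k$, and $\sum_k|k|A_k^\dagger A_k\lesssim\beta$ by (10). Each expression is thus at most $C/M$ times a sum of terms $\mathbb E\|\beta^{1/2}v\|^2$, with $v=u$, $u'$, $\chi u'$ or $R^\dagger e_K$. These terms are $\lesssim\tau\beta(K)$, because $\mathbb E\|(R-1)e_K\|^2\le\mathbb E\|Ae_K\|^2=\Gamma[1](K)$, and likewise for $R'$ and $R^\dagger$. Hence

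$$|m'(K)-m(K)|\lesssim\tau^{-2}\beta(K),\qquad \mathbb E\|z\|^2\lesssim\tau^{-2}.\tag{13}$$

If (8) holds for the truncated matrix, then $m'\gtrsim\tau^{-1/2}$ there, and (13) changes $D$ by only $O(1/\tau)$. We therefore work with the truncated matrix and drop the primes.

The self-energy operator $\Gamma[R]$ consists of a diagonal average and a fluctuation,

$$\Gamma[R]=\Sigma+\phi,\qquad \Sigma(K)=\int_kx_k(K)^2\,m(K+k),\qquad \phi=\sum_j\phi_j,\qquad \phi_j=\Gamma_j[R-m].$$

We now show that $\phi_j$ is significant only on states whose scale is close to that of shell $j$.

An entry of $\Gamma_j[R]$ has the form

$$\Gamma_j[R]_{QQ'}=\int_{k\in j}x_k(Q)x_k(Q')R_{Q+k,Q'+k}=\mathrm{Tr}\,BR,\qquad \|B\|_{HS}^2\lesssim L^{-2}e^{2j}\beta(Q).$$

Its derivatives are $\mathrm{Tr}\,RBRA_k$. The $A_k$ are mutually orthogonal in the Hilbert–Schmidt product, and $\|A_k\|_{HS}^2=\int_Qx_k(Q)^2\lesssim M^4$ by (10). The inequalities of Poincaré and Bessel then give

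$$\mathbb E|(\phi_j)_{QQ'}|^2\lesssim M^4L^{-2}e^{2j}\beta(Q).\tag{14}$$

Take $w'=w$ or $2w$, and let $N_j$ project on the window $e^{-j-w'}<p<e^{-j+w'}$.

- States below the window exist only for $j\le\tau$, and there are $\lesssim L^2e^{-2j-2w'}$ of them. By (14) they contribute $\lesssim M^4e^{-2w'}\beta(Q)$ to $\mathbb E\|\phi_j^\dagger e_Q\|^2$.
- States above the window contribute $\lesssim M^2e^{-2w'}\Gamma_j[1](Q)$, by (11) and (12).

Summing the square roots over $j$ gives $\lesssim\tau^7e^{-w'}\sqrt{\beta(Q)}$. Moreover, each state lies in $O(w)$ windows. Therefore, for any random matrix $Y$ with $\|Y\|\le2$ whose nonzero rows lie in a fixed set $\Omega$,

$$\mathbb E\|\phi^\dagger Y\|_{HS}^2\lesssim w\sum_j\mathbb E\|N_j\phi_j^\dagger Y\|_{HS}^2+\tau^{14}e^{-2w'}\sum_{Q\in\Omega}\beta(Q).\tag{15}$$

For a single vector, (12) bounds the terms inside the windows by

$$\mathbb E\|N_j\phi_j^\dagger e_K\|^2\lesssim\int_{k\in j}x_k(K)^2\,\mathbb E\|\Pi(R^\dagger-m)e_{K+k}\|^2.\tag{16}$$

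Here $\Pi$ projects on any set of states containing all those reached from the window by a mode of shell $j$.

We turn to the Dyson equation. Integrating by parts in $\mathbb E(1-A)R=1$ gives

$$1=m(K)\,[1+\Sigma(K)]+\mathbb E\langle\phi^\dagger e_K,(R-m)e_K\rangle.$$

Dropping the last term is the self-consistent Born approximation. Put $y=1/m-1$ and $\Phi(K)^2=\mathbb E\|\phi^\dagger e_K\|^2$. The Ward identity bounds the error by

$$|y-\Sigma|\le\Phi\sqrt y,\qquad\text{where}\quad K^2D=\omega\,(\beta+y).\tag{17}$$

Equations (15) and (16), with $w'=w$ and $\Pi=1$, give $\Phi^2\lesssim w\Sigma+\beta$. It follows that $\beta+y$ and $\beta+\Sigma$ agree up to a factor $Cw$.

For $|K|\le1$ the Born term is

$$\omega(K)\Sigma(K)=\int_QS(Q-K)\,\gamma(Q,K)^2\,G(Q)=K^2\big[I(h(K))+O(1)\big],\tag{18}$$

$$I(h)=\frac12\int_{e^{-h}<|Q|\le1}S(Q)\,Q^2G(Q).$$

To check this, use $G\lesssim p^{-2}$ and $\gamma^2\le K^2\min(Q^2,|Q-K|^2)$. The regions $|Q|>1$ and $|Q|\le2p(K)$ then contribute $O(K^2)$. In the remaining region $S(Q-K)=S(Q)+O(|K|/|Q|^3)$ and $\gamma^2=(Q\wedge K)^2+O(Q^4K^4)$, and both errors integrate to $O(K^2)$. Finally, $G$ is invariant under rotation by $\pi/2$, so $(Q\wedge K)^2$ can be replaced by $Q^2K^2/2$.

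Thus $D(K)$ agrees with $1+I(h(K))$ up to a factor $Cw$. On the other hand, for $h+1\le\tau$,

$$I(h+1)-I(h)=\frac12\int_{e^{-h-1}<|Q|\le e^{-h}}\frac{S(Q)}{D(Q)+s/Q^2}.\tag{19}$$

The integral of $S$ alone over this annulus is $a^2+O(e^{-h})$. Also $s/Q^2\le1$ and $D\gtrsim1$, so the increments of $I$ are bounded. For $h$ above a constant, the increments of $(1+I)^2$ therefore lie between $c/w$ and $Cw$. This gives the rough solution

$$\sqrt{1+h(K)}\prec D(K)\prec\sqrt{1+h(K)},\qquad 0<|K|\le1.\tag{20}$$

In particular, $m\prec(1+h)^{-1/2}$ and $\sqrt{1+h}\prec1+\Sigma$ for $\sqrt s\le|K|\le1$.

The logarithms lost in (20) come from setting $\Pi=1$ in (16). In fact little of the vector $Re_Q$ remains at the scale of $Q$, as a second integration by parts shows. For random matrices write $\langle Y,Y'\rangle=L^{-2}\,\mathbb E\,\mathrm{Tr}\,Y^\dagger Y'$, with norm $\|\cdot\|_2$. Let $\Pi$ project on a disc $|Q|\le\kappa<1$, and let $\Theta$ be a fixed diagonal matrix with entries in $[0,1]$. Put

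$$Y=\Pi(R-m)\Theta,\qquad Z=\langle Y,(1+\Sigma)Y\rangle,\qquad F=\|\phi^\dagger Y\|_2,\qquad \mathcal E=\|R\Theta\|_2^2=\int_Q\Theta^2m.$$

Note that $\|Y\|_2^2\le\mathcal E$. We take the product of $Y$ with $(1-A)R\Theta=\Theta$, use $\mathbb EY=0$, and integrate by parts. The result is the exact identity

$$Z=-\langle\phi^\dagger Y,R\Theta\rangle+\sum_k\langle\Pi RA_kR\Theta,\ \Pi A_kR\Theta\rangle.\tag{21}$$

Let $q=\max(\kappa,\sqrt s)$, and let $b$ be the maximum of $\beta$ on the disc. For the modes of shell $i$, Eqs. (10) and (11) give $\sum_{k\in i}\|RA_kR\Theta\|_2^2\lesssim\mathcal E$ and

$$\sum_{k\in i}\|\Pi A_kR\Theta\|_2^2\lesssim b\,\min\big(e^{2i}q^2\mathcal E,\ \mathcal E,\ M^2\tau e^{-2i}\big).$$

The first two bounds come from $\Gamma_i[\Pi]\lesssim b\min(e^{2i}q^2,1)$. The third comes from dropping $R\Theta$ and integrating $\Gamma_i[1]$ over the disc. We use the first for $i<\ln(1/q)$, the second for the next $2w$ shells, and the third for the rest. This yields

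$$Z\lesssim F\sqrt{\mathcal E}+\sqrt b\,\big(w\mathcal E+\tau^{-18}q^2\big).\tag{22}$$

To bound $F$, note that (12) and (9) give

$$\|\Gamma_i[R^\dagger]Y\|_2^2\lesssim\mathrm{Re}\langle Y,\Gamma_i[R]Y\rangle,\qquad \|\Gamma_i[m]Y\|_2^2\lesssim\langle Y,\Gamma_i[m]Y\rangle.$$

Summed over $i$, the right sides are at most $2Z+F\sqrt{\mathcal E}$. Equation (15) with $w'=2w$ now gives $F^2\lesssim wZ+wF\sqrt{\mathcal E}+\tau^{-18}q^2$, and hence $F^2\lesssim wZ+w^2\mathcal E+\tau^{-18}q^2$. Substituting this in (22), we obtain

$$Z\lesssim w\mathcal E+\tau^{-18}q^2.\tag{23}$$

Now take $2w+2\le j\le\tau-w$ and $\kappa=2e^{w-j}$, and let $\Theta$ project on $|Q|\le2e^{-j}$. By (20), $\mathcal E\prec e^{-2j}/\sqrt j$, while $\tau^{-18}q^2=4\tau^{-2}e^{-2j}$. We also have $\sqrt j\prec1+\Sigma$ on the disc, except on its core $|Q|<\sqrt s$. The core contributes only $O(s)=O(e^{-2j-2w})$ to $\|Y\|_2^2$. Equation (23) therefore implies

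$$\|\Pi(R-m)\Theta\|_2^2\prec\frac{e^{-2j}}{j}.\tag{24}$$

We return to (16) with $w'=w$. If in addition $j\le h(K)$, then $K+k$ lies in the support of $\Theta$, and $x_k(K)^2\lesssim e^{2j}\beta(K)$. By (24), applied to $R^\dagger$, such a shell contributes $\prec\beta(K)/j$. By (11), each of the $O(w)$ other shells with $j\le h(K)+w$ contributes $\lesssim\beta(K)$, and so do all the shells with larger $j$ together. Since $\sum_{j\le\tau}1/j\lesssim\ln\tau$, Eq. (15) gives

$$\Phi(K)^2\prec\beta(K),\qquad |K|\le1.\tag{25}$$

Equations (17), (18) and (25) now show that

$$|D(K)-I(h(K))|\prec\sqrt{D(K)}\prec(1+h(K))^{1/4}.$$

This is the sense in which the Born approximation becomes exact. Inserting it in (19) and using (20), we find

$$\big|I(h+1)^2-I(h)^2-a^2\big|\prec(1+h)^{-1/4}.$$

Summation over $h$ gives $|I(\tau)^2-a^2\tau|\prec\tau^{3/4}$, which proves (8).

It remains to return to real time. The contraction semigroup $e^{t\mathcal L}$ has a unitary dilation $U_t$ [17], and $2(1-f)=\mathbb E\|U_te_K-e_K\|^2$. Hence $\sqrt{1-f}$ is subadditive in $t$, and after $L\to\infty$,

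$$\big|\sqrt{\Delta(t)}-\sqrt{\Delta(t')}\big|\le\sqrt{\Delta(|t-t'|)}.\tag{26}$$

Subadditivity and analyticity in $K$ also give $1-f\lesssim K^2(1+t)^2$. We may therefore take $K\to0$ under the integral in (7), with the result

$$\int_0^\infty dt\,e^{-st}\Delta(t)=\frac4{s^2}\Big[a\sqrt\tau+O\big(\tau^{1/4}\ln^C\tau\big)\Big].\tag{27}$$

Karamata's theorem [18] states that if a nonnegative function has Laplace transform $\sim s^{-2}l(1/s)$, with $l$ slowly varying, then its integral up to $t$ is $\sim t^2l(t)/2$. Thus $\int_0^t\Delta\sim2t^2D_t$, where $D_t=a\sqrt{\frac12\ln t}$. Subadditivity gives $\Delta(t)\le(4/t)\int_0^t\Delta\lesssim tD_t$. By (26), $\Delta$ then varies by only $O(\sqrt\delta\,tD_t)$ on $[t,(1+\delta)t]$ at large $t$. Averaging over this interval and letting $\delta\to0$ gives $\Delta\sim4tD_t$, which is Eq. (1).

With the units restored, and for the donors described above, the answer is

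$$\Delta(t)\sim2\sqrt2\,\frac{ca}{eB}\,t\sqrt{\ln t}=\frac{4\sqrt{\pi n}\,ec}{\epsilon B}\,t\sqrt{\ln t}.\tag{28}$$

Neither $\lambda$, $\hat W$ nor $\hbar$ appears in it. The measurements affect only the time after which it sets in.

The same identity also describes an individual sample. Fix $\xi_0$ and put $t=1/s$. Let $\Pi$ project on $|K|\le\xi_0/\sqrt{tD_t}$, a disc of area $\asymp s/\sqrt\tau$, and let $\Theta=\sqrt{s/\omega}$ for $|Q|\le\tau\sqrt s$ and zero otherwise. Then $b\lesssim\tau^{-1/2}$. Equation (20) gives $\mathcal E\prec s/\sqrt\tau$, and (25) gives $F^2\le4\|\phi^\dagger\Pi\|_2^2\prec s/\tau$. Hence (22) gives $Z\prec s\,\tau^{-3/4}$.

Outside the support of $\Theta$ we have $s/\omega\lesssim\tau^{-2}$. Exchanging $R$ with $R^\dagger$, and removing the truncation by (13), we conclude that

$$\psi\equiv s(s-\mathcal L)^{-1}e_K=\theta e_K+\zeta,\qquad \theta=sG(K)\gtrsim1,$$

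where $\mathbb E\|\zeta\|^2\prec\tau^{-1/4}$ on average over the disc. Since $\mathcal L\psi=-K^2D\,\psi+s\zeta/\theta$, Duhamel's formula gives

$$\|e^{t\mathcal L}e_K-e^{-K^2Dt}e_K\|\lesssim\|\zeta\|.$$

Different components of this vector are uncorrelated, by translation invariance, and $|\langle T_Q\rangle_0|\le1$. For every initial state it follows that

$$\lim_{t\to\infty}\ \limsup_{L\to\infty}\ \underset{|\xi|\le\xi_0}{\mathrm{avg}}\ \mathbb E\,\Big|\big\langle e^{i\xi\cdot r/\sqrt{tD_t}}\big\rangle_t-e^{-\xi^2}\Big|^2=0,\tag{29}$$

where the average runs over the lattice values of $K=\xi/\sqrt{tD_t}$. In this mean-square sense the position in a typical sample is Gaussian, with variance $2tD_t$ in each direction.

The coefficient has a simple interpretation, familiar from the classical problem [7,8]. The potential makes the guiding center drift along its level lines, and the measurements move it from one line to another. A mode of wave number $k$ produces a drift which the particle forgets after a time $1/(Dk^2)$. Each $e$-fold of length thus adds $a^2/(2D)$ to the diffusion coefficient, so that $D^2$ grows by $a^2$ and its initial value is eventually forgotten.

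The long range of the potential is essential. If it is screened, so that $\int S<\infty$, then (10) and $0\le1-m\le\Gamma[1]$ give

$$D_0\le\lim_{K\to0}D(K)\le D_0+C\int(1+k^2)S$$

for all $s$. Screened disorder thus leaves the motion diffusive, in the sense of the Laplace transform, and it never lowers $D$ below its clean value.

In conclusion, the diffusion of a randomly measured particle in a Landau level is unstable to unscreened Coulomb disorder. It gives way to the superdiffusion (28), with the error estimate (27) and the Gaussian limit (29). These results hold for the full quantum dynamics within one Landau level, for Gaussian disorder of any strength, after averaging over the measurement outcomes. An almost sure version of (29), like the one known classically [12], and the behavior of the state conditioned on the outcomes are left open.
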